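\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Components of the space of perfect bigrids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the regular perfect bigrids of shape $m^n$, $m\ge4$, $n\ge2$, in which no $2\times2$ block contains a point three times. They form exactly seven irreducible families. Five were found by Rains in his construction of $BC_n$-symmetric abelian functions. The other two are the subject of two conjectures of his, which we prove, the first after correcting an index. Without the condition on blocks no such short list exists: we exhibit $\binom{m+n-2}{n-1}$ distinct components. Nevertheless, any regular perfect bigrid of these shapes having one block with eight distinct entries is a limit of elliptic bigrids.
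\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{R}, Rains constructed $BC_n$-symmetric biorthogonal abelian functions and proved the analogues of Macdonald's conjectures for them. The theory rests on an existence theorem for interpolation functions (see also \cite{CG}). A \emph{bigrid} of shape $m^n$ is a pair of $n\times m$ arrays of points of $\P^1$. For each partition $\lambda\subset m^n$ it imposes an overdetermined system of vanishing conditions on a symmetric polynomial, and it is \emph{perfect} if all these systems have nonzero solutions. Rains proved that the bigrids attached to elliptic curves are perfect and make up an irreducible component of the space of perfect bigrids \cite[Theorems 7.1, 7.5]{R}. He also found four elementary families, conjectured two more, and asked for a classification of the regular perfect bigrids. That question is our subject.

The model for an answer is Okounkov's classification of perfect grids \cite{O}, where there is one array and there are three families; see \cite{K} for a later variant. Like Okounkov, we extract equations from small subarrays and use them as recurrences. The new difficulty is that the two arrays may share points. Many of the equations then become vacuous. Such coincidences cannot be assumed away, since four of the seven expected families are defined by them.

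It turns out that double points can be controlled completely, and that triple points produce something new. Say that a bigrid has a \emph{triple point} if some point occurs three times among the eight entries lying in two adjacent rows and two adjacent columns. Our main result, Theorem \ref{thm:main}, is that for $m\ge4$ and $n\ge2$, a regular bigrid with no triple point is perfect if and only if it lies in one of the seven families, degenerations of elliptic bigrids being included. One would like to drop the hypothesis, but the resulting statement is false: there are at least $\binom{m+n-2}{n-1}$ components containing regular bigrids (Theorem \ref{thm:many}). We do not classify the bigrids with triple points. We do show that in each of them every block has a repeated entry (Theorem \ref{thm:rigid}), which turns the local rigidity of elliptic bigrids proved in \cite{R} into a global statement.

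Section 2 proves the corrected form of Conjecture 1 of \cite{R} by an explicit determinant, and in the same way constructs the new families. At the elliptic level, a related determinant was found by Rains for a special case of the interpolation kernel \cite{Rk}.

Section 3 proves Conjecture 2 of \cite{R}. The argument is modelled on the Pieri identity and the commutation relation for difference operators in that paper.

In Section 4 we turn to necessary conditions, and derive equations satisfied by two adjacent rows or columns. Section 5 solves them for bigrids with two rows.

Section 6 contains the classification. The elliptic curve is recovered there as a symmetric biquadratic curve, a device used in \cite[Section 7]{R} and, in one variable, by Spiridonov and Zhedanov \cite{SZ}. Section 7 records what remains open.

\bigskip
\noindent{\bf Notation}

The ground field is algebraically closed of characteristic different from 2, and we use an affine coordinate in which the points under discussion are finite. Let $\Lambda^m_n$ be the space of symmetric polynomials in $x_1,\dots,x_n$ of degree at most $m$ in each variable. It is the $m$th symmetric power of $\Lambda^1_n$, which is spanned by the polynomials $L(z)=\prod_i(x_i-z)$. We write $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and $\chi$ for the cross-ratio. The invariance of $\chi$ under double transpositions is used without comment.

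The entries of a bigrid $\gamma$ are written
\[
A_{ij}=\gamma(0,i,j-1),\quad B_{ij}=\gamma(1,i,j),\qquad 1\le i\le n,\ 1\le j\le m,
\]
and its rows $A_i$, $B_i$. The \emph{block} $(i,j)$ consists of the entries in rows $i,i+1$ and columns $j,j+1$. For $\mu\subset m^n$ put $a(\mu)=(A_{i,\mu_i+1})_i$ and $b(\mu)=(B_{i,\mu_i})_i$, where $A_{i,m+1}$ and $B_{i,0}$ are indeterminates. An \emph{interpolation polynomial} of index $\lambda$ is a nonzero $P^*_\lambda\in\Lambda^m_n$ vanishing at $a(\mu)$ for $\mu\not\supset\lambda$ and at $b(\mu)$ for $\mu\not\subset\lambda$. The bigrid is perfect if one exists for every $\lambda\subset m^n$. It is \emph{regular} if for all $i\ge i'$,
\begin{itemize}
\item[(R1)] $A_{ij}\ne A_{i'j'}$ and $B_{ij}\ne B_{i'j'}$ when $j<j'$;
\item[(R2)] $A_{ij}\ne B_{i'j'}$ when $j\le j'$;
\item[(R3)] $B_{ij}\ne A_{i'j'}$ when $j+2\le j'$.
\end{itemize}
A bigrid is \emph{monomial} if $A_{ij}$ and $B_{ij}$ are independent of $i$, \emph{Schur} if they depend only on $j-i$, \emph{Cauchy} if $B_{i+1,j}=A_{ij}$, and \emph{delta} if $B_{ij}=A_{i,j+1}$. It is \emph{elliptic} if
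\[
A_{ij}=\phi(x+jq-it),\qquad B_{ij}=\phi(y+jq-it)
\]
for a function $\phi$ of degree 2 on an elliptic curve. The closure of the set of elliptic bigrids is denoted $\cE$. We use the following facts from \cite[Sections 2 and 7]{R}.
\begin{itemize}
\item[(F1)] Perfection is a closed condition. \emph{Complementation}, which exchanges $A$ with $B$ and reverses the order of both rows and columns, preserves perfection and regularity.
\item[(F2)] Every subrectangle of a regular perfect bigrid is regular and perfect. For such a bigrid the $P^*_\lambda$ are unique up to scale, form a basis of $\Lambda^m_n$, and are nonzero at $a(\lambda)$ and at $b(\lambda)$.
\item[(F3)] The five families above are perfect. For $m\ge3$ and $n\ge2$, $\cE$ is irreducible of dimension 8.
\item[(F4)] If $\lambda_1<m$, then $L(B_{1m})$ times an interpolation polynomial of index $\lambda$ for the first $m-1$ columns is one for the whole bigrid. The complementary statement holds if $\lambda_n>0$.
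\end{itemize}

\section{Determinantal bigrids}

For $\lambda\subset m^n$, set $\lambda'_0=n$ and $\lambda'_{m+1}=0$. For $1\le j\le m$ define
\[
\cA_j=\{A_{rj}:\lambda'_j\le r\le\lambda'_{j-1}\},\qquad
\cB_j=\{B_{rj}:\lambda'_{j+1}<r\le\lambda'_j+1\},
\]
the first when $\lambda'_j>0$ and the second when $\lambda'_j<n$.

\begin{lem}\label{lem:sets}
If $\mu\not\supset\lambda$, the coordinates of $a(\mu)$ include some $\cA_j$. If $\mu\not\subset\lambda$, the coordinates of $b(\mu)$ include some $\cB_j$.
\end{lem}

\begin{proof}
As in \cite[Proposition 2.7]{R}, take $i$ maximal with $\mu_i<\lambda_i$, and put $j=\mu_i+1$. Then $\lambda_{i+1}\le\mu_{i+1}<j\le\lambda_i$, so $\lambda'_j=i$. For $i<r\le\lambda'_{j-1}$ we have $j-1\le\lambda_r\le\mu_r\le j-1$. This proves the first claim, and the second is its complement.
\end{proof}

\begin{lem}\label{lem:det}
Let $S_0,\dots,S_l$ be disjoint nonempty sets of points whose union $S$ has $n+l+1$ elements. Let $w_1,\dots,w_n$ be a basis of the span of the functions $1/(x-s)-1/(x-s')$ with $s,s'$ in a common $S_j$. Then
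\begin{equation}\label{eq:det}
\frac{\det(w_i(x_k))}{\Delta(x)}\prod_{s\in S}L(s)
\end{equation}
is a nonzero element of $\Lambda^l_n$ which vanishes whenever its arguments include some $S_j$.
\end{lem}

\begin{proof}
The polynomials $F_i(x)=w_i(x)\prod_{s\in S}(x-s)$ are linearly independent of degree at most $n+l-1$, and \eqref{eq:det} equals $\det(F_i(x_k))/\Delta(x)$. The residues of each $w_i$ on $S_j$ sum to zero, so the columns $(F_i(s))_i$, $s\in S_j$, are dependent.
\end{proof}

\begin{defn}
A \emph{corner} is a set $I$ of blocks such that $(i,j)\in I$ implies $(i',j')\in I$ for all $i'\ge i$, $j'\le j$. We let $\cD_I$ be the family of bigrids satisfying
\[
A_{ij}=B_{i+1,j}=A_{i+1,j+1}\ \text{ for }(i,j)\in I,\qquad
B_{i+1,j}=A_{i,j+1}\ \text{ for }(i,j)\notin I.
\]
The members of $\cD_\emptyset$ are called \emph{determinantal}.
\end{defn}

\begin{thm}\label{thm:det}
For every corner $I$, all members of $\cD_I$ are perfect, and the general member is regular.
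\end{thm}

\begin{proof}
The family is irreducible, so by (F1) we may take a general member. Entries of $A$ then coincide only when they lie on the same diagonal, $A_{ij}$ lying on diagonal $j-i$. The entries of $B$ in the first row and last column are independent parameters. Any other $B_{ij}$ equals an entry of $A$ on diagonal $j-i+1$ if $(i-1,j)\in I$, and on diagonal $j-i+2$ if not. Comparing diagonals, regularity can fail only through $B_{ij}=B_{i,j+1}$ or $B_{ij}=A_{i,j+2}$. Either would require $(i-1,j)\notin I$ and $(i-1,j+1)\in I$, which is impossible.

By (F4) and induction on $m$, we may assume $\lambda_1=m$ and $\lambda_n=0$. There is then an $h$, $0\le h<m$, such that the block $(\lambda'_j,j)$ lies in $I$ exactly for $j\le h$. For such $j$, the point $z_j=A_{\lambda'_j,j}$ belongs to both $\cA_j$ and $\cB_j$. For $h<j<m$ we have $\cB_j=\cA_{j+1}$. Put $s=\lambda'_h$ and
\[
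S_h=\cA_{h+1}\cup\{A_{r,\lambda_r+1}:r>s\},\qquad S_j=\cB_j\quad(h<j\le m).
\]
The points of $S_h,\dots,S_{m-1}$ lie on distinct diagonals, so these sets are disjoint, with $n+m-h+1$ points in all. Let $P\in\Lambda^m_n$ be $L(z_1)\cdots L(z_h)$ times the corresponding polynomial \eqref{eq:det}.

By the two lemmas, $P$ satisfies all the vanishing conditions, except possibly at those $a(\mu)$ for which the proof of Lemma \ref{lem:sets} gives $j=h+1$. For these, $\mu_s=h$ and $\mu_r\ge\lambda_r$ for $r>s$. If $\mu_r=\lambda_r$ for all $r>s$, then $a(\mu)$ includes $S_h$. Otherwise take $r>s$ minimal with $\mu_r>\lambda_r$, and put $j=\mu_r\le h$. Then $\lambda'_j=r-1$, so $a(\mu)$ has the coordinate $A_{r,j+1}=A_{r-1,j}=z_j$. In both cases $P$ vanishes.
\end{proof}

\begin{rem}
The case $I=\emptyset$ says that bigrids with $\gamma(1,i+1,j)=\gamma(0,i,j)$ are perfect. Conjecture 1 of \cite{R} is printed with $\gamma(1,i,j)=\gamma(0,i+1,j)$ instead. In that form it is false for $m,n\ge2$, since the general such bigrid is regular and violates Proposition \ref{prop:block} below. The parameter value $b=1/t$ given there for the elliptic case corresponds to the version just proved.
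\end{rem}

\section{Twisted bigrids}

\begin{defn}
A bigrid is \emph{twisted} if, for some linear fractional transformation $\tau$ of order 2, $B_{ij}=\tau A_{ij}$ and $A_{i+1,j+1}=\tau A_{ij}$.
\end{defn}

The following is Conjecture 2 of \cite{R}.

\begin{thm}\label{thm:twist}
Twisted bigrids are perfect.
\end{thm}

\begin{proof}
We may assume $m\ge2$, since shape $1^n$ is always Schur. By (F1) we may take $\tau x=-x$ and $A_{ij}=e(i,j)$, where $e(i,j)=(-1)^ic_{j-i}$ for all integers $i,j$ and the $c_k$ are general. Then $B_{ij}=e(i-1,j-1)$. We construct the basis dual to the $P^*_\lambda$.

For $\kappa\subset(m-1)^n$ put $C_\kappa=\prod_{j<m}L(e(\kappa'_j,j))$. For $\rho\subset(m-2)^n$ put $y_i^\epsilon=e(i-\epsilon,\rho_i+1)$, and let $N_\rho$ be the polynomial \eqref{eq:det} with
\[
S_j=\{e(r,j+1):\rho'_{j+1}\le r\le\rho'_j\}\quad(0\le j\le m-2),\qquad
w_i=\frac1{x-y_i^0}-\frac1{x-y_i^1}.
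\]
By Lemma \ref{lem:sets}, these are the interpolation polynomials of the regular bigrids $(e(i,j),e(i-1,j))$ and $(e(i,j),e(i-1,j+1))$ respectively. They are therefore bases of $\Lambda^{m-1}_n$ and $\Lambda^{m-2}_n$. Since
\[
(x-z)w_i(x)=\frac{y_i^0-z}{x-y_i^0}-\frac{y_i^1-z}{x-y_i^1},
\]
the Cauchy determinant gives
\begin{equation}\label{eq:pieri}
L(z)N_\rho=\pm\sum_{\epsilon\in\{0,1\}^n}(-1)^{|\epsilon|}\Delta(y)\prod_i(y_i-z)\;C_{\rho+\epsilon},\qquad y_i=y_i^{\epsilon_i}.
\end{equation}
If $\rho+\epsilon$ is not a partition, then $y_i=y_{i+1}$ for some $i$ and the term is zero.

For $\lambda\subset m^n$ define a linear functional $\Phi_\lambda$ on $\Lambda^1_n\otimes\Lambda^{m-1}_n$ as follows. It vanishes on $f\otimes C_\kappa$ unless $\lambda-\kappa\in\{0,1\}^n$, in which case
\[
\Phi_\lambda(f\otimes C_\kappa)=\frac{f(-\omega_1,\dots,-\omega_n)}{\prod_{i\le j}(\omega_i+\omega_j)},\qquad
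\omega_i=\begin{cases}\phantom{-}e(i,\kappa_i+1)&\lambda_i=\kappa_i+1,\\-e(i,\kappa_i+1)&\lambda_i=\kappa_i.\end{cases}
\]
We claim that $\Phi_\lambda$ factors through multiplication to $\Lambda^m_n$. For this it suffices that $\Phi_\lambda(L(z')\otimes L(z)N_\rho)$ be symmetric in $z$ and $z'$.

This value is zero unless every $\lambda_i-\rho_i$ lies in $\{0,1,2\}$. If $\lambda_i-\rho_i$ is 0 or 2, then $\epsilon_i$ is forced and $\omega_i=-y_i$. Such a row contributes the symmetric factor $(y_i-z)(y_i-z')$. If $\lambda_i-\rho_i=1$, both values of $\epsilon_i$ occur and $\omega_i=y_i$; call such a row free. For a forced row and a free row, $(y_i-y_j)/(\omega_i+\omega_j)$ is a sign independent of $\epsilon$. The terms with $\rho+\epsilon$ not a partition may be kept in the sum, since they have $y_i=y_{i+1}$ for two free rows and their denominators are nonzero. Numbering the free rows $1,\dots,l$, we are left with the alternating sum over $\epsilon\in\{0,1\}^l$ of
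\[
F_l(y;z,z')=\prod_{i\le l}\frac{(y_i-z)(y_i+z')}{y_i}\prod_{i<j\le l}\frac{y_i-y_j}{y_i+y_j}.
\]
Put $G_l=F_l(y;z,z')-F_l(y;z',z)$, so that $G_0=0$. Expand $G_l$ in partial fractions in $y_1$. The coefficients of $y_1$ and $1/y_1$ are constant multiples of $G_{l-1}$. The coefficient of $1/(y_1+y_j)$ is $G_{l-2}$, in the remaining variables, times a function of $y_j$; here we use the symmetry of $(y_j^2-z^2)(y_j^2-z'^2)$. The only other term is independent of $y_1$. By induction, the alternating sum of $G_l$ is zero, which proves the claim.

Now for $\nu\subset m^n$ consider
\[
C^A_\nu=\prod_{j\le m}L(e(\nu'_j,j)),\qquad C^B_\nu=\prod_{j\le m}L(e(\nu'_j,j-1)).
\]
By Lemma \ref{lem:sets}, $C^A_\nu$ vanishes at $a(\mu)$ unless $\mu\supset\nu$, and $C^B_\nu$ vanishes at $b(\mu)$ unless $\mu\subset\nu$.

Write $C^A_\nu=L(e(i,m))C_\kappa$, where $i=\nu'_m$ and $\kappa$ is $\nu$ with its $m$th column removed. If $i>0$ and $\lambda_i=\kappa_i$, then $-\omega_i=e(i,m)$. Hence $\Phi_\lambda(C^A_\nu)=0$ unless $\lambda\supset\nu$. Similarly, $C^B_\nu=L(-e(i,1))C_\kappa$, where $i=\nu'_1+1$ and $\kappa$ is $\nu$ with its first column removed. If $i\le n$ and $\lambda_i=1$, then $-\omega_i=-e(i,1)$. Hence $\Phi_\lambda(C^B_\nu)=0$ unless $\lambda\subset\nu$. Both values are nonzero for $\lambda=\nu$.

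Thus the $\Phi_\lambda$ are a basis of the dual of $\Lambda^m_n$. The dual basis element of index $\lambda$ is a combination of the $C^A_\nu$ with $\nu\supset\lambda$, and also of the $C^B_\nu$ with $\nu\subset\lambda$. It is therefore an interpolation polynomial.
\end{proof}

\section{Strips}

Adjacent rows and adjacent columns of a perfect bigrid give rise to the same structure.

\begin{defn}
A \emph{strip} of length $d$ consists of four sequences $p,r,u,v$, indexed by $1,\dots,d$, with the following properties. First,
\begin{equation}\label{eq:weak}
r_j\ne p_k,\ v_j\ne u_k\quad(j<k),\qquad p_j\ne u_k,\ r_j\ne u_k,\ r_j\ne v_k\quad(j\le k).
\end{equation}
Second, for each interval $J$ of indices there is $R_J\in\Lambda^{|J|}_2$ with $R_J(r_{\min J},y)\not\equiv0$ such that, for $k\in J$,
\[
\prod_{j\in J,\,j\ge k}(y-p_j)\ \text{ divides }R_J(r_k,y),\qquad
\prod_{j\in J,\,j\le k}(y-r_j)\ \text{ divides }R_J(p_k,y),
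\]
and likewise with $(u,v)$ in place of $(p,r)$.
\end{defn}

If \eqref{eq:weak} holds and each sequence has distinct terms, then any nonzero $R\in\Lambda^d_2$ vanishing at the points $(p_k,r_j)$ and $(u_k,v_j)$, $j\le k$, can serve as $R_{[1,d]}$. Indeed, if $L(r_1)$ divided $R$, the quotient would have degree $d-1$ and vanish at all $(u_k,v_j)$. It would then be divisible in turn by $L(v_1),\dots,L(v_d)$, which is impossible.

Fix a strip and write $R=R_{[1,d]}$. For a sequence $z$ put $z(y)=\prod_{1\le j\le d}(y-z_j)$ and $\tilde z(y)=\prod_{2\le j\le d}(y-z_j)$. Normalize $R$ by $R(r_1,y)=p(y)$. The symmetry of $R$ then gives
\begin{equation}\label{eq:restr}
R(v_1,y)=\frac{p(v_1)}{u(r_1)}u(y),\qquad R(u_d,y)=\frac{p(u_d)}{v(r_1)}v(y)\not\equiv0.
\end{equation}

\begin{lem}\label{lem:strips}
In a regular perfect bigrid, the following are strips.
\begin{itemize}
\item[(a)] The \emph{row strip} $(p,r,u,v)=(A_{i+l},A_{i+l+1},B_i,B_{i+1})$, provided $A_{i'k}\ne B_{i+1,j}$ whenever $i\le i'<i+l$ and $j\le k$.
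\item[(b)] The \emph{column strip} $p_i=B_{ij}$, $r_i=B_{i,j+1}$, $u_i=A_{ij}$, $v_i=A_{i,j+1}$, for fixed $j$.
\end{itemize}
\end{lem}

\begin{proof}
Regularity gives \eqref{eq:weak}, and by (F2) it suffices to construct $R_{[1,d]}$.

For (a), let $P$ be the interpolation polynomial of index $(d,0,\dots,0)$ for rows $i,\dots,i+l+1$, and put $R^{(l)}(x,y)=P(A_{id},\dots,A_{i+l-1,d},x,y)$. This vanishes at the required points. Setting the last argument of $P$ equal to $A_{i+l+1,1}$ gives the interpolation polynomial for one row fewer, by (F2). So $R^{(l)}(A_{i+l+1,1},y)$ is a nonzero multiple of $R^{(l-1)}(A_{i+l-1,d},y)$. The latter is nonzero at $y=u_d$, by induction, \eqref{eq:restr} and the hypothesis.

For (b), work in shape $2^d$ and let $\Phi$ be the functional extracting the coefficient of $P^*_{1^d}$. By (F2) and triangularity, $\Phi$ is a combination of the evaluations at the points $a(1^k)$. It is also a combination of the evaluations at the points $b(2^k1^{d-k})$, with nonzero coefficient for $k=0$. Thus $R(x,y)=\Phi(L(x)L(y))$ equals $\sum_k\alpha_kf_k(x)f_k(y)$, where $f_k(x)=\prod_{j\le k}(x-r_j)\prod_{j>k}(x-p_j)$ and $\alpha_0\ne0$. It has a similar expansion with $(u,v)$ in place of $(p,r)$. These give the divisibility, and $f_0(r_1)\ne0$ by (R1).
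\end{proof}

Write $R(r_2,y)=\tilde p(y)w(y)$, with $w$ of degree at most 1. If $v_1\notin\{p_2,\dots,p_d\}$, then \eqref{eq:restr} and symmetry give
\begin{equation}\label{eq:w}
w(r_1)=\frac{p(r_2)}{\tilde p(r_1)},\qquad
w(v_1)=(v_1-p_1)\frac{u(r_2)}{u(r_1)},\qquad
w(u_d)=(u_d-p_1)\frac{v(r_2)}{v(r_1)}.
\end{equation}
With $h(x)=(r_2-x)/(r_1-x)$, the linear relation between these three values is
\begin{multline}\label{eq:three}
(r_2-p_1)(v_1-u_d)\prod_{j=2}^dh(p_j)+(v_1-p_1)(u_d-r_2)\prod_{j=1}^{d-1}h(u_j)\\
+(u_d-p_1)(r_2-v_1)\prod_{j=2}^dh(v_j)=0.
\end{multline}
The three coefficients in \eqref{eq:three} sum to zero.

Let $E(p_i,r_j,u_k,v_l)$ denote the equation
\[
\chi(p_i,v_l,r_{j+1},u_{k+1})=\chi(p_{i+1},v_{l+1},r_j,u_k),
\]
with denominators cleared. It says that $(p_i,p_{i+1})$, $(v_l,v_{l+1})$, $(r_{j+1},r_j)$, $(u_{k+1},u_k)$ lie on a curve of bidegree $(1,1)$. For two rows of an elliptic bigrid it holds when $i+l=j+k$, by the argument of \cite[Lemma 7.4]{R}. Note also that $E(p_i,r_j,u_i,v_j)$ holds whenever $u=\tau p$ and $v=\tau r$ for an involution $\tau$.

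\begin{prop}\label{prop:block}
In a strip with $r_1\ne r_2$, either $v_1=p_2$ or $E(p_1,r_1,u_1,v_1)$ holds.
\end{prop}

\begin{proof}
Take $d=2$ in \eqref{eq:three}, subtract $h(p_2)$ times the sum of the coefficients, and divide by $r_2-r_1$. The result is the required equation,
\begin{equation}\label{eq:block}
(v_1-p_1)(u_2-r_2)(u_1-p_2)(r_1-v_2)=(u_2-p_1)(v_1-r_2)(v_2-p_2)(r_1-u_1).\qedhere
\end{equation}
\end{proof}

We call a block \emph{determinantal} if $v_1=p_2$. Its \emph{lower} and \emph{upper triples} are $(p_1,v_1,r_2)$ and $(v_2,p_2,u_1)$. Equation \eqref{eq:block} reads
\[
\chi(p_1,v_1,r_2,u_2)=\chi(v_2,p_2,u_1,r_1),
\]
and by \eqref{eq:weak} the last argument on each side differs from the other three. So if the block is not determinantal and neither triple is a single point, the two triples have coincidences in the same positions. We then call the block \emph{Schur} if $p_1=r_2$, \emph{Cauchy} if $p_1=v_1$, \emph{delta} if $v_1=r_2$, and \emph{generic} otherwise. In a generic block, \eqref{eq:block} determines each entry from the other seven.

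Complementation preserves these types. Reading a block of a bigrid in a column strip, rather than a row strip, leaves \eqref{eq:block} and the condition $v_1=p_2$ unchanged, and exchanges Cauchy with delta.

\begin{lem}\label{lem:special}
Suppose $d=3$, $r_1\ne r_2$, $v_1\notin\{p_2,p_3\}$, and the lower triple of the first block has exactly one coincidence. Then the upper triple of the second block has a coincidence in the same position.
\end{lem}

\begin{proof}
Exactly one coefficient of \eqref{eq:three} vanishes, so the other two products are equal, both for $d=2$ and for $d=3$. Since $h(v_2)\ne0$, and $h(p_2)\ne0$ when $r_2=v_1$, we may divide one equality by the other. As $h$ is injective, this gives $u_2=v_3$, $p_3=v_3$ or $u_2=p_3$ in the respective cases.
\end{proof}

\begin{lem}\label{lem:N}
Suppose $d=3$ and $v_1=p_2\notin\{p_3,r_2,r_3,v_2\}$. If the second block is determinantal or satisfies \eqref{eq:block}, and its upper triple is not a single point, then it is determinantal.
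\end{lem}

\begin{proof}
By \eqref{eq:restr}, $R(p_2,y)\equiv0$. Thus $R(p_3,y)$, a constant multiple of $r(y)$, vanishes at $y=p_2$, and so identically. Then $R(u_3,p_3)=0$ gives $p_3\in\{v_2,v_3\}$. If $p_3=v_3\ne v_2$, equation \eqref{eq:block} for the second block forces $p_2=v_2$, which is excluded.
\end{proof}

For generic blocks we need more equations. Put
\[
X_k(p,u)=\frac{(r_{k+1}-p)(r_k-u)}{(r_k-p)(r_{k+1}-u)},\qquad
\xi^{(k)}_d=\prod_{j=2}^dX_k(p_j,u_j),
\]
and note that
\begin{equation}\label{eq:X}
X_k(p,u)-1=\frac{(r_{k+1}-r_k)(p-u)}{(r_k-p)(r_{k+1}-u)}.
\end{equation}

\begin{lem}\label{lem:K}
Suppose $d\ge3$, the first block is generic, $r_1\ne r_2$, $v_1\ne v_2$, and $v_1\notin\{p_2,\dots,p_d\}$. If $v_2=p_3$, then $u_2=v_2$. If $v_2\notin\{p_2,\dots,p_d\}$, then $p_2=r_2$ if and only if $u_2=v_2$, and when these fail, $E(p_j,r_1,u_j,v_1)$ holds for all $j<d$.
\end{lem}

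\begin{proof}
Write $R(v_2,y)=p(v_1)\tilde u(y)w'(y)/u(r_1)$. Then $w'$ has degree at most 1, with
\[
w'(v_1)=\frac{u(v_2)}{\tilde u(v_1)},\qquad w'(r_1)=(r_1-u_1)\frac{p(v_2)}{p(v_1)}.
\]
Put $f(z)=\tilde z(r_2)/\tilde z(r_1)$ and $g(z)=\tilde z(v_2)/\tilde z(v_1)$. The equation $R(r_2,v_2)=R(v_2,r_2)$ says that $g(p)w(v_2)/(v_1-p_1)=f(u)w'(r_2)/(r_1-u_1)$. Express $w$ and $w'$ through their values at $r_1$ and $v_1$. This gives
\[
\alpha f(p)g(p)+\beta f(u)g(u)=(\alpha+\beta)f(u)g(p),
\]
where
\[
\alpha=\frac{(v_2-v_1)(r_2-p_1)}{v_1-p_1},\qquad \beta=\frac{(r_2-r_1)(v_2-u_1)}{r_1-u_1}
\]
are nonzero. The same holds for every initial segment of the strip. Since $f(u)\ne0$, the first claim follows.

Now let $g(p)\ne0$. With $\xi_d=\xi^{(1)}_d=f(p)/f(u)$ and $\eta_d=g(u)/g(p)$, we have
\begin{equation}\label{eq:K}
\alpha\xi_j+\beta\eta_j=\alpha+\beta,\qquad 1\le j\le d.
\end{equation}
Subtract consecutive equations, using \eqref{eq:X} and its analogue for $\eta$, and cancel $p_j-u_j$:
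\[
\frac{\alpha(r_2-r_1)\xi_{j-1}}{(r_1-p_j)(r_2-u_j)}=\frac{\beta(v_2-v_1)\eta_{j-1}}{(v_1-u_j)(v_2-p_j)}.
\]
For $j=3$ this shows that $\xi_2=0$ if and only if $\eta_2=0$. If they are nonzero, so are all $\xi_j$ and $\eta_j$. The ratio of the equations for $j+1$ and $j$ is then $E(p_j,r_1,u_j,v_1)$.
\end{proof}

\begin{lem}\label{lem:1212}
In a row strip of length $3$ with generic first block, $E(p_1,r_1,u_2,v_2)$ holds.
\end{lem}

\begin{proof}
By \eqref{eq:restr}, $R_{[1,3]}$ and $L(u_3)R_{[1,2]}$ are linearly independent and have proportional restrictions to $x=v_1$. So some nonzero combination is $L(v_1)R'$. Here $R'$ vanishes at $(p_k,r_j)$ for $1\le j\le k\le2$ and at $(u_k,v_j)$ for $2\le j\le k\le3$. Apply Proposition \ref{prop:block} to the resulting strip of length 2, noting that $v_2\ne p_2$.
\end{proof}

\begin{lem}\label{lem:third}
Consider the row strip $(A_i,A_{i+1},B_i,B_{i+1})$, of length $4$. If its first two blocks are generic and $p_2\ne r_2$, then $p_3\ne r_3$. If also $r_3\ne u_2$, then the four points $(\xi^{(1)}_d,\xi^{(2)}_d)$, $1\le d\le4$, lie on a curve of bidegree $(1,1)$.
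\end{lem}

\begin{proof}
Keep the notation of the proof of Lemma \ref{lem:K}, and put $f'(z)=\tilde z(r_3)/\tilde z(r_2)$. For each initial segment, of length $d$, the function $(y-p_2)R(r_3,y)/\tilde p(y)$ is a polynomial of degree at most 2. Its values at the distinct points $r_1,r_2,v_1,v_2$ thus satisfy a linear relation with nonzero coefficients independent of $d$. After division by $f(u)$, these values are constant multiples of
\[
f'(p)\xi_d,\qquad f'(p)\frac{w(r_3)}{f(u)},\qquad f'(u),\qquad f'(u)\frac{w'(r_3)}{g(p)},
\]
and the last constant is nonzero. Now $w(r_3)/f(u)$ is an affine function of $\xi_d$. Also $w'(r_3)/g(p)$ is a nonconstant affine function of $\eta_d$, hence of $\xi_d$ by \eqref{eq:K}. Therefore
\[
f'(p)\ell_1(\xi_d)+f'(u)\ell_2(\xi_d)=0
\]
for affine functions $\ell_1,\ell_2$ independent of $d$, with $\ell_2$ nonconstant. This gives the second claim, as $\xi^{(2)}_d=f'(p)/f'(u)$. If $p_3=r_3$, then $f'(p)=0\ne f'(u)$ for $d=3,4$. So $\xi_3=\xi_4$, contradicting \eqref{eq:X}.
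\end{proof}

\section{Bigrids with two rows}

\begin{prop}\label{prop:two}
Let $(p,r,u,v)=(A_1,A_2,B_1,B_2)$ be a regular perfect bigrid of shape $m^2$, $m\ge4$, with no triple point. Then all its blocks have the same type. If they are generic, the bigrid is monomial, twisted, or in $\cE$. Unless it is monomial, $p_j\ne r_j$ and $u_j\ne v_j$ for $1<j<m$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:N} and its complement, if one block is determinantal then all are. Otherwise Lemma \ref{lem:special} and its complement show that all blocks have the same type. In the four nongeneric cases, $p_j=r_j$ or $u_j=v_j$ with $1<j<m$ would contradict regularity or give a triple point. So suppose all blocks are generic.

For $1<j<m$, the conditions $p_j=r_j$ and $u_j=v_j$ are equivalent by Lemma \ref{lem:K}. By Lemma \ref{lem:third} and its complement, they hold for all such $j$ or for none. If they hold, Lemma \ref{lem:1212} gives $r_1=p_1$, and then \eqref{eq:block} gives $v_1=u_1$. The last column is treated by complementation, so the bigrid is monomial. From now on suppose they fail.

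The equations
\begin{equation}\label{eq:next}
E(p_2,r_1,u_2,v_1),\qquad E(p_1,r_1,u_2,v_2),\qquad E(p_2,r_2,u_2,v_2)
\end{equation}
determine $u_3$, $v_3$, $r_3$ in turn from $p_3$ and the first block. In each of them the unknown appears in a cross-ratio whose other three arguments are distinct, and the other cross-ratio has three distinct arguments. So the first three columns are given by a rational map of eight entries (the first block without $v_2$, and $p_3$), regular at our bigrid. General elliptic bigrids lie on the graph of this map, and form a family of dimension 8. Hence the first three columns lie in $\cE$.

Suppose the first block is twisted by $\tau$. Then $u_3=\tau p_3$, $v_3=p_2$, $r_3=\tau p_2$ solve \eqref{eq:next}, so the second block is twisted by $\tau$. With complementation, this shows that if one block is twisted then the whole bigrid is.

Suppose no block is twisted. We show that $(u_4,p_4)$ is a rational function of the first three columns, regular at our bigrid, by a formula which also holds for general elliptic bigrids. By \eqref{eq:next}, applied to columns $2,3,4$, the same is then true of the whole fourth column. Applying this to each set of four consecutive columns shows, by induction, that the bigrid lies in $\cE$.

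By Lemma \ref{lem:K}, $E(p_3,r_1,u_3,v_1)$ and $E(p_3,r_2,u_3,v_2)$ hold. They say that $(u_4,p_4)$ lies on the graphs of the linear fractional transformations
\[
M_1:(p_3,v_1,r_2)\mapsto(u_3,r_1,v_2),\qquad M_2:(p_3,v_2,r_3)\mapsto(u_3,r_2,v_3).
\]
Both graphs contain $(p_3,u_3)$, and $u_4\ne p_3$. If $M_1\ne M_2$, then $(u_4,p_4)$ is their residual intersection, as required.

If $M_1=M_2$, this map exchanges $r_2$ and $v_2$, so is an involution, which we take to be $x\mapsto-x$. Then $u_3=-p_3$, $v_2=-r_2$ and $v_3=-r_3$, so $u_2=-p_2$ by \eqref{eq:block}. Also $r_3\ne u_2$, since the second block is not twisted. Put $x_j=X_k(p_j,u_j)$. By Lemma \ref{lem:third}, the cross-ratio
\[
\frac{(x_2x_3-1)(x_3x_4-1)}{(x_2-1)x_3(x_4-1)}
\]
of $\xi^{(k)}_1,\dots,\xi^{(k)}_4$ is the same for $k=1$ and $k=2$. By \eqref{eq:X}, this is an equation $\kappa_1N_1(p_4,u_4)=\kappa_2N_2(p_4,u_4)$ of bidegree $(1,1)$, where
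\[
N_k(p,u)=(r_k-p)(r_{k+1}-u)\bigl(X_k(p_3,u_3)X_k(p,u)-1\bigr)
\]
and $\kappa_k$ is a nonzero multiple of $N_k(p_2,u_2)$. Both $N_k$ vanish at $p=u_3$, $u=p_3$. Expanding, $N_k(p,-p)$ is a nonzero multiple of $(p+p_3)(r_kr_{k+1}-p_3p)$. Here $p_3\ne0$, $p_2+p_3\ne0$ and $r_1r_2\ne r_2r_3$, by regularity. So the $\kappa_k$ are not both zero, and the two polynomials $N_k(p,-p)$ are independent. The new curve therefore differs from the graph of $M_2$, and again $(u_4,p_4)$ is a residual intersection.
\end{proof}

\section{The classification}

To pass from one pair of rows to the next, we use the following lemma.

\begin{lem}\label{lem:shift}
In a regular perfect bigrid with at least three rows, suppose the blocks in rows $1,2$ are all Schur or all generic. Then:
\begin{itemize}
\item[(a)] $B_{1j}=B_{2,j+1}$ if and only if $A_{2j}=A_{3,j+1}$;
\item[(b)] $B_{1j}=A_{2,j+1}$ if and only if $B_{2j}=A_{3,j+1}$;
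\item[(c)] if $A_{2j}=A_{3j}$ with $1<j<m$, then $B_{1j}=B_{2j}$;
\item[(d)] if $B_1=B_2$ and $m\ge3$, then $A_{22}=A_{32}$.
\end{itemize}
\end{lem}

\begin{proof}
The entries of $A_2$ and $B_2$ are all distinct. So the strip $(A_2,A_3,B_1,B_2)$ of Lemma \ref{lem:strips} has no determinantal block. Its triples are $(A_{2j},B_{2j},A_{3,j+1})$ and $(B_{2,j+1},A_{2,j+1},B_{1j})$, and neither is a single point. This gives (a) and (b). In (c) the block of this strip in columns $j-1,j$ is generic, and in (d) its first block is. So Lemma \ref{lem:K} applies.
\end{proof}

\begin{thm}\label{thm:main}
Let $m\ge4$ and $n\ge2$. A regular bigrid of shape $m^n$ with no triple point is perfect if and only if it is monomial, Schur, Cauchy, delta, determinantal, twisted, or a limit of elliptic bigrids. The closures of these families are seven distinct irreducible components of the space of perfect bigrids, of respective dimensions
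\[
2m,\quad 2(m+n-1),\quad m(n+1),\quad (m+1)n,\quad (m+1)(n+1)-2,\quad m+n+1,\quad 8.
\]
\end{thm}

\begin{proof}
Sufficiency follows from (F1), (F3) and Theorems \ref{thm:det} and \ref{thm:twist}. For necessity, by Proposition \ref{prop:two} we may assume $n\ge3$. We first show that if rows $1,2$ belong to one of the first six families, so do rows $2,3$. By complementation, the property then spreads to all pairs of adjacent rows. We use Proposition \ref{prop:two} for rows $2,3$ throughout.

\emph{Delta.} We have $B_{2j}=A_{2,j+1}$. In determinantal rows this would give a triple point, so rows $2,3$ are delta.

\emph{Cauchy.} In a column strip the first block is delta, $r_1\ne r_2$, and $v_1=r_2\ne p_3$. Lemma \ref{lem:special} gives $A_{2j}=B_{3j}$, which occurs only in Cauchy rows.

\emph{Schur.} Lemma \ref{lem:shift}(a) gives $A_{2j}=A_{3,j+1}$. In determinantal rows this would give $B_{31}=A_{33}$, contrary to (R3). So rows $2,3$ are Schur.

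\emph{Monomial.} Use Lemma \ref{lem:shift}(d).

\emph{Determinantal.} Suppose rows $2,3$ are not determinantal. By the previous cases they are not Schur or monomial, so $B_{22}\notin\{B_{32},B_{33}\}$. Also $B_{22}=A_{13}\ne A_{23}$. Lemma \ref{lem:N}, applied to columns $2,3$, gives a contradiction.

\emph{Twisted.} We may now assume that all blocks are generic and no pair of adjacent rows is monomial. Lemma \ref{lem:shift}(b) gives $A_{3,j+1}=\tau A_{2j}$. Since $A_{13}=B_{24}\ne B_{32}$, Lemma \ref{lem:K} applies to the first three rows of columns $2,3$. The equation $E(p_2,r_1,u_2,v_1)$ for that strip determines $B_{32}$, and $\tau A_{32}$ is a solution. Then \eqref{eq:block} gives $B_{33}=\tau A_{33}$. Thus block $(2,2)$ is twisted by $\tau$, and hence so are rows $2,3$.

\medskip
In the remaining case all blocks are generic and every pair of adjacent rows lies in $\cE$. We must show that the whole bigrid does. For a row $z$ of $A$ or $B$, call $(z_j,z_{j+1})$ its $j$th point. The points of two adjacent rows of $A$ and $B$ lie on a symmetric curve of bidegree $(2,2)$, since this is a closed condition and holds for elliptic bigrids \cite[Lemma 7.3]{R}.

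Such a curve is a conic in the plane of unordered pairs. The entries of $A_i$ and $B_i$ are all distinct. A line through two consecutive points of one of these rows has the form $L(z)=0$, and contains no other point of either row. Hence at most four of the six points obtained by taking the first three points of $A_i$ and of $B_i$ are collinear. The conic through them is therefore unique, and is not a double line. Nor does it contain a line $L(z)=0$: one of the two rows omits $z$, and its three points would be collinear.

Thus a single curve $\Gamma\subset\P^1\times\P^1$ contains the points of all rows, and contains no fibre of either projection. These points are smooth on $\Gamma$, because $z_j\ne z_{j+2}$ makes each of them a simple intersection with a fibre. Each point of a row determines the adjacent ones, by residual intersection with a fibre.

Let $\rho_{i,l}$ be the relation $E(p_1,r_1,u_1,v_1)$ for the strip $(A_{i+l},A_{i+l+1},B_i,B_{i+1})$, where $l\le2$. This strip exists by Lemma \ref{lem:strips}. The relation holds for $l=0,1$, and for $l=2$ provided $B_{i+1,1}\ne A_{i+2,2}$. It says that four points of $\Gamma$, distinct by regularity and genericity, lie on a curve of bidegree $(1,1)$. Call the relation \emph{proper} if that curve has no component in common with $\Gamma$. Each of the four points is then a residual intersection, so is a rational function of $\Gamma$ and the other three, regular at our configuration.

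On a smooth curve of this kind, transposition of coordinates and the involution of either projection are reflections for the group law. So passage to the next point of a row is translation by some $q$, and our relations say that the first points $P,R,U,V$ of the four rows satisfy $P+V=R+U$. The arrays obtained from a smooth curve by these operations are therefore elliptic bigrids. It suffices to find a \emph{seed}, consisting of $\Gamma$ and the first points of a few rows, with two properties: the whole bigrid is obtained from it by operations regular at the seed and valid for elliptic bigrids; and it is a limit of seeds coming from elliptic bigrids on smooth curves.

Suppose first that all $\rho_{i,0}$ and $\rho_{i,1}$ are proper, as happens when $\Gamma$ is irreducible. Take the seed $(\Gamma;A_1,A_2,B_1)$. These relations give $B_2,A_3,B_3,\dots$ in turn. Three smooth points of $\Gamma$ can be carried along any smoothing of $\Gamma$, so we are done.

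Otherwise $\Gamma$ is the union of two distinct irreducible curves of bidegree $(1,1)$. The four points of an improper relation lie on one of them, so the corresponding block is generic. If each component is symmetric, consecutive points of a row lie on different components. An improper relation can then be replaced by that of Lemma \ref{lem:1212}, which has two points on each component and so is proper. The same seed works.

Finally, suppose transposition exchanges the components. Each row $z$ lies on one component; record which by a sign $\varepsilon(z)$. A curve of bidegree $(1,1)$ through three points of a component equals that component. So every relation has an even number of points on each component. It follows that
\[
e=\varepsilon(A_i)\varepsilon(A_{i+1})=\varepsilon(B_i)\varepsilon(B_{i+1})\qquad\text{and}\qquad f=\varepsilon(A_i)\varepsilon(B_i)
\]
are independent of $i$. If $e=1$, all $\rho_{i,0}$ and $\rho_{i,1}$ are proper, so let $e=-1$. We note that for rows $z,z'$ of opposite sign, $z_j=z'_{j+1}$ implies $z_{j+1}=z'_j$.

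If $f=1$, then $\rho_{i,0}$ is proper and $\rho_{i,1}$ is not. The equality $B_{i+1,1}=A_{i+2,2}$ would imply $B_{i+1,2}=A_{i+2,1}$, contrary to (R2). So $\rho_{i,2}$ holds, and it is proper. Take as seed $\Gamma$ and the four points of $\rho_{1,1}$. The relations $\rho_{i,0}$ and $\rho_{i,2}$ give $A_1,B_3,A_4,B_4,\dots$ in turn.

If $f=-1$, then $\rho_{i,1}$ is proper and $\rho_{i,0}$ is not. Take as seed $\Gamma$ and the four points of $\rho_{1,0}$. Given rows $i,i+1$, we obtain $A_{i+2}$ from $\rho_{i,1}$. If $A_{i2}=B_{i+2,1}$, then $B_{i+2,2}=A_{i1}\ne A_{i3}$. So $A_{i,j+1}\ne B_{i+2,j}$ for some $j\in\{1,2\}$. Lemma \ref{lem:K} then applies to rows $i,i+1,i+2$ of columns $j,j+1$, and determines $B_{i+2,j}$. The rest of $B_{i+2}$ follows from \eqref{eq:block}.

In these last two cases the seed consists of $\Gamma$ and four points on an irreducible curve of bidegree $(1,1)$. Their images are four distinct points of a smooth conic, so impose independent conditions on conics. All seeds with these two properties form a $\P^1$-bundle over an open subset of the irreducible variety of such quadruples. General elliptic seeds are among them. So the curve is smooth for a dense set of seeds, as required.

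\medskip
It remains to separate the components. The general member of each family is regular with no triple point, and these are open conditions. The dimensions are immediate from the definitions and (F3). Each of the first six families is defined by coincidences absent from the general member of every other family. The Schur, Cauchy, delta and determinantal families have dimension greater than 8, so are not contained in $\cE$. A general monomial bigrid violates $E(p_3,r_1,u_3,v_1)$, and a general twisted bigrid violates $E(p_1,r_1,u_3,v_3)$, since in each case $r_1$ differs from the other entries involved and can be varied independently. Both equations hold on $\cE$.
\end{proof}

For the elliptic component, the hypothesis on triple points can be replaced by a condition on a single block.

\begin{thm}\label{thm:rigid}
Let $m\ge4$ and $n\ge2$. If some block of a regular perfect bigrid of shape $m^n$ has eight distinct entries, then the bigrid is a limit of elliptic bigrids.
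\end{thm}

\begin{proof}
Call a block in rows $i,i+1$ \emph{good} if it is generic, and $A_{ij}\ne A_{i+1,j}$, $B_{ij}\ne B_{i+1,j}$ in those of its columns with $1<j<m$. A generic block has no triple point, since $r_1$ and $u_2$ each equal at most one other entry. Monomial and twisted blocks have repeated entries. So by Theorem \ref{thm:main} it suffices to show that all blocks are good. By complementation, we need only propagate goodness to the right and downwards.

Let the first block of a pair of rows be good. Then $v_2\ne p_3$ by Lemma \ref{lem:K}, $u_2\ne v_3$ by Lemma \ref{lem:1212}, and $p_2\ne v_2$. So neither triple of the second block is a single point, and that block is generic by the complement of Lemma \ref{lem:special}. If there is a fourth column, then $p_3\ne r_3$ by Lemma \ref{lem:third}. Suppose $u_3=v_3$. Lemma \ref{lem:K}, applied to columns $2,3,4$, forces $v_3=p_4$. But then $u_3=p_4$, and $E(p_3,r_1,u_3,v_1)$ gives $v_1=r_2$, a contradiction. So the second block is good.

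Now let all blocks in rows $1,2$ be good, and let $j\in\{1,2\}$. We have $B_{2j}\ne A_{2,j+1}$, and $A_{2j}\ne A_{3,j+1}$ by Lemma \ref{lem:shift}(a). So neither triple of block $(2,j)$ is a single point, and the block is neither delta nor Schur. It is not determinantal, by the complement of Lemma \ref{lem:N} applied to columns $j,j+1$; the hypothesis there is that $A_{2,j+1}\notin\{A_{1,j+1},A_{2j},A_{1j},B_{2j}\}$. It is not Cauchy, by the complement of the Cauchy step in the proof of Theorem \ref{thm:main}. Hence it is generic. Finally $A_{22}\ne A_{32}$ by Lemma \ref{lem:shift}(c), and then $B_{22}\ne B_{32}$ by Lemma \ref{lem:K}. So block $(2,1)$ is good.
\end{proof}

For the full list of families, the hypothesis cannot be removed.

\begin{thm}\label{thm:many}
For $m,n\ge2$, no irreducible component of the space of perfect bigrids contains two of the families $\cD_I$. In particular, at least $\binom{m+n-2}{n-1}$ components contain regular bigrids.
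\end{thm}

\begin{proof}
Consider a general member of $\cD_I$, which is regular by Theorem \ref{thm:det}. Its blocks in $I$ are not determinantal, since there $v_1=p_1\ne p_2$. In a block outside $I$, the lower triple has distinct entries and the upper triple is not a single point. The description by diagonals in the proof of Theorem \ref{thm:det} shows that $u_2$ is independent of the other seven entries. So \eqref{eq:block} fails there.

These are open conditions, so they hold for the general member of any component containing $\cD_I$. By Proposition \ref{prop:block}, the determinantal blocks of that member are exactly those outside $I$. Thus the component determines $I$. Corners correspond to partitions contained in $(m-1)^{n-1}$, which gives the count.
\end{proof}

\begin{rem}
If $I$ is neither empty nor the set of all blocks, such a component has blocks of two different types. It is therefore none of the seven in Theorem \ref{thm:main}.
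\end{rem}

\section{Open problems}

The main remaining problem is to classify the regular perfect bigrids with triple points. For $m\ge4$, Theorem \ref{thm:rigid} shows that every block of such a bigrid has a repeated entry, and Theorem \ref{thm:many} shows that the answer will involve the combinatorics of these repetitions. We do not know whether the $\cD_I$ are themselves components. Nor do we know whether every component other than the elliptic and twisted ones is cut out by equalities between entries.

We have not classified bigrids with $m\le3$ or in characteristic 2, and our results concern the underlying variety of perfect bigrids rather than its scheme structure. Finally, the proof of Theorem \ref{thm:twist} describes the interpolation polynomials of a twisted bigrid only through their dual basis. It would be interesting to find a closed formula for them.

\begin{thebibliography}{9}

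\bibitem{CG}
H.~Coskun and R.~A. Gustafson.
\newblock Well-poised Macdonald functions $W_\lambda$ and Jackson coefficients $\omega_\lambda$ on $BC_n$.
\newblock {\em Contemp. Math.} 417 (2006), 127--155.

\bibitem{K}
S.~Korotkikh.
\newblock Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials.
\newblock arXiv:2204.06166.

\bibitem{O}
A.~Okounkov.
\newblock On Newton interpolation of symmetric functions: a characterization of interpolation Macdonald polynomials.
\newblock {\em Adv. in Appl. Math.} 20 (1998), 395--428.

\bibitem{R}
E.~M. Rains.
\newblock $BC_n$-symmetric abelian functions.
\newblock {\em Duke Math. J.} 135 (2006), 99--180.
\newblock Our references are to the version of arXiv:math/0402113 dated January 9, 2006.

\bibitem{Rk}
E.~M. Rains.
\newblock Multivariate quadratic transformations and the interpolation kernel.
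\newblock {\em SIGMA} 14 (2018), 019.

\bibitem{SZ}
V.~P. Spiridonov and A.~S. Zhedanov.
\newblock Spectral transformation chains and some new biorthogonal rational functions.
\newblock {\em Comm. Math. Phys.} 210 (2000), 49--83.

\end{thebibliography}

\end{document}
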